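\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,parskip,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Def}{Def}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Nodal curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric genera of the irreducible nodal curves in every ample linear system on a very general complex Enriques surface. All positive genera up to the arithmetic genus occur, and genus zero occurs exactly when the line bundle is a square. We settle the outstanding case of numerically $2$-divisible classes by deforming chains of singular fibers taken from up to ten elliptic fibrations.
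\end{abstract}

\maketitle

\section{Introduction}

A classical problem asks which geometric genera are attained by the irreducible nodal curves in a linear system on a surface, that is, which Severi varieties are non-empty. For general K3 surfaces it was solved by Mori and Mukai \cite{MM} and by Chen \cite{Ch1}. This paper is concerned with Enriques surfaces, where the problem also arises in the study of zero-cycles on moduli spaces of curves \cite{PS}.

Ciliberto, Dedieu, Galati and Knutsen proved that on a general polarized Enriques surface $(S,L)$ every genus from $1$ to the arithmetic genus occurs, provided that $L$ is not numerically divisible by $2$ \cite{CDGK}. The classes which they left open are the only ones that can contain rational curves on a very general surface, by a result of Galati and Knutsen \cite{GK}. Pesatori found rational curves in certain of these classes, with any arithmetic genus congruent to $1$ modulo $4$ \cite{Pe}. We treat all the remaining classes and obtain the complete answer:

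\begin{Theorem}\label{thm}
Let $S$ be a very general complex Enriques surface and $L$ an ample line bundle on $S$.
\begin{enumerate}
\item For every $g$ with $1\leq g\leq L^2/2+1$, the system $|L|$ contains an irreducible nodal curve of geometric genus $g$.
\item The system $|L|$ contains an irreducible rational curve if and only if $L\in 2\Pic(S)$. In that case it contains a nodal one.
\end{enumerate}
\end{Theorem}

Our curves come from chains of nodal fibers of several elliptic fibrations on one special surface. The chains end in $(-2)$-curves which disappear under deformation, and this forces all nodes of the chain to be smoothed. This mechanism goes back to Bogomolov and Mumford (see \cite{MM}); it was developed in \cite{BHT}, \cite{LL}, \cite{CGL} and applied to Enriques surfaces in \cite{CGL}, \cite{Pe}. The main work lies in showing that the resulting curves are nodal, although the chains cover each fiber many times.

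After reviewing Enriques surfaces, we construct the special surface and the chains in Sections \ref{s:special} and \ref{s:chain}. A computation on the Tate curve in Section \ref{s:tate} then leads to the proof of the theorem.

\section{Enriques surfaces}\label{s:basics}

We refer to \cite[Ch.~VIII]{BHPV}, \cite{BP} and \cite{CD} for the following facts. Let $S$ be a complex Enriques surface with K3 cover $\pi:X\to S$ and covering involution $\imath$. A marking identifies $\Num(S)$ with the even unimodular lattice $\Lambda$ of signature $(1,9)$, respecting the positive cones. Marked Enriques surfaces form an irreducible $10$-dimensional family, locally parametrized by the periods of the anti-invariant part of $H^2(X)$. A very general member satisfies
\begin{equation}\label{eq:vg}
\Pic(X)=\pi^*\Pic(S).
\end{equation}

A primitive isotropic nef class $e$ defines an elliptic pencil $|2e|$ with two double fibers. Their reductions, the half-fibers, differ by $K_S$. The pencil lifts to a fibration $\varphi:X\to\PP^1$ with $\varphi\circ\imath=-\varphi$. The half-fibers have connected preimages, while any other fiber lifts to two disjoint copies. By a \emph{nodal fiber} we mean a simple fiber of type $I_1$.

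\begin{Lemma}[Knutsen \cite{Kn}]\label{lem:Kn}
Let $D\in\Lambda$ lie in the interior of the positive cone. There are primitive isotropic classes $E_0,\dots,E_{10}$ on its boundary, with $E_0.E_9=E_0.E_{10}=2$ and $E_i.E_j=1$ for all other pairs $i\neq j$, such that $D=\sum a_iE_i$ with integers
\[
a_i\geq 0,\qquad a_8=0,\qquad a_9+a_{10}\geq a_0\geq a_9\geq a_{10}.
\]
\end{Lemma}

This is the expansion of $D$ in the fundamental weights of a Weyl chamber, which are $E_1+\dots+E_j$ for $j\leq 7$, $E_0+E_9$, $E_0+E_9+E_{10}$ and $2E_0+E_9+E_{10}$.

We fix $D$ from now on. If one of $a_1,\dots,a_7$ is positive, we renumber so that $a_1$ is the smallest positive one, and put $E=E_1$. Otherwise $a_0\geq a_9>0$, and we put $E=E_9$. In either case let
\[
r=E_8-E_7,\qquad s=E-r,\qquad \cE=\{E_i;\ i\neq 8\}.
\]
Then $r,s$ are roots orthogonal to $E$. Every $e\in\cE\setminus\{E\}$ satisfies $e.E=1$ and $\{e.r,e.s\}=\{0,1\}$, with one exception: if $E=E_9$, then $E_0.r=0$ and $E_0.s=E_0.E=2$.

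We can write
\begin{equation}\label{eq:D}
D=E+m_1e_1+\dots+m_ke_k,\qquad 1\leq k\leq 10,\quad m_i>0,\quad e_i\in\cE,
\end{equation}
with $e_i\neq e_{i+1}$ and $e_1,e_k\neq E$. Indeed, it suffices to order the summands of $D-E$ suitably, unless $D=aE+a'e$ with $a\geq2$. In that case $a'\geq a$, and we use $D-E=e+(a-1)E+(a'-1)e$.

\section{Special Enriques surface}\label{s:special}

By Ogg--Shafarevich theory, there is an Enriques surface with a half-fiber of type $I_2$. The isometries of $\Lambda$ act transitively on pairs consisting of a primitive isotropic vector and a root orthogonal to it. Hence we can mark the surface so that the two components of the half-fiber have classes $r$ and $s$, and we use the same letters for the curves. Their preimage is a cycle of four $(-2)$-curves $r^+,s^+,r^-,s^-$. The anti-invariant classes
\[
\epsilon_r=r^+-r^-,\qquad \epsilon_s=s^+-s^-
\]
are orthogonal and have square $-4$. The deformations preserving $r$ and $s$ form an $8$-dimensional germ. We let $S_0$ be a very general member, with K3 cover $X_0$. Then the anti-invariant part of $\Pic(X_0)$ has rank $2$, and $S_0$ cannot be defined over a field of transcendence degree less than $8$.

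\begin{Lemma}
Every $e\in\cE$ is nef on $S_0$.
\end{Lemma}

\begin{proof}
There is no anti-invariant $(-2)$-class in $\Pic(X_0)$, since it would be effective up to sign. The only proper even overlattice of $\langle\epsilon_r,\epsilon_s\rangle$ contains such a class, so $\epsilon_r,\epsilon_s$ generate the anti-invariant part. For a $(-2)$-curve $R\subset S_0$ with lifts $R^\pm$, the class $R^+-R^-$ has square $-4$ and therefore equals $\pm\epsilon_r$ or $\pm\epsilon_s$. Invariant classes descend to $S_0$, so $R\equiv r$ or $s$ modulo $2\Lambda$.

Suppose that $R.e<0$, so that $R\neq r,s$. Roots in $E^\perp/E$ which are congruent modulo $2$ agree up to sign. Hence $R$ is not a fiber component of $|2E|$, and $R.E\geq 2$ by parity. The projection of $R$ to the hyperbolic plane spanned by $E$ and $e$ has square at least $-2$, which says that
\[
(R.E)\,|R.e|\leq E.e.
\]
This is impossible if $E.e=1$. It is also impossible if $E.e=2$, since then $R.e$ is even.
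\end{proof}

Let $\Gamma$ be the group of automorphisms of the scheme $S_0$, not necessarily $\C$-linear, which act trivially on $\Num(S_0)$. It will serve as a monodromy group.

\begin{Proposition}\label{prop:mon}
Let $e\in\cE$. Put $n=8$ if $e.E=2$, and $n=10$ otherwise. Then $|2e|$ has $n$ nodal fibers, and $\Gamma$ induces at least the alternating group $\mathfrak A_n$ on them. The second half-fiber $E'$ of $|2E|$ is smooth.
\end{Proposition}

\begin{proof}
We first find equations. If $e.E=1$, the two pencils give Horikawa's model of $X_0$ as a double cover of $\PP^1_x\times\PP^1_y$ \cite[VIII.18]{BHPV}. The branch curve has bidegree $(4,4)$, is invariant under $(x,y)\mapsto(-x,-y)$ and avoids the fixed points. Place $r+s$ at $x=\infty$. The lifts of the component orthogonal to $e$ are contracted to singular points of the branch curve, which we move to $(\infty,\pm1)$. Thus $X_0$ is given by
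\begin{equation}\label{eq:H}
\eta^2=c(t-1)^2x^4+c'y(t-1)x^3+A(t)x^2+yB(t)x+C(t),
\end{equation}
where $t=y^2$ is the parameter of $|2e|$ and $A,B,C$ have degrees at most $2,1,2$. There are ten coefficients, two of which are accounted for by scaling $x$ and $\eta$. Since $S_0$ depends on $8$ moduli, we may take the coefficients to be algebraically independent.

If $e.E$ is even, we use the jacobian $J$ of $|2e|$. It is a rational elliptic surface, so its Tate--Shafarevich group is trivial. Hence $S_0$ is determined by $J$, the positions of the double fibers, and a local invariant at each of them which takes at most three values. For $e=E$, one double fiber is reducible, so $J$ depends on at least $7$ moduli. For $e.E=2$, it depends on at least $6$ moduli. In the latter case the orthogonal roots $r$ and $2E_7-s$ are effective and supported on fibers. Rational elliptic surfaces whose fibers contribute a root lattice of rank $\rho$ have at most $8-\rho$ moduli. The root lattice is therefore $A_1$ resp.\ $2A_1$, and $J$ has an equation
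\begin{equation}\label{eq:W}
\eta^2=x^3+A(t)x^2+tB(t)x+t^2C(t)
\end{equation}
with $A,B,C$ of degrees at most $2,3,4$ resp.\ $2,2,2$. By the same count, we may take the coefficients and the free positions of the double fibers to be algebraically independent. In particular, $E'$ is smooth.

We compute the Galois group by the method of \cite{Ha}. Call $t$ special if $t\in\{0,1,\infty\}$ in \eqref{eq:H}, or if it carries one of the prescribed reducible fibers in \eqref{eq:W}. At two distinct non-special values $t_1,t_2$, we can prescribe the coefficients of $1,x,x^2$ arbitrarily, along with the derivative of the constant coefficient at $t_2$, without changing the higher coefficients. This has three consequences.

First, the singular fibers of the generic equation at non-special values are nodal. The special fibers are smooth apart from one resp.\ two of type $I_2$, so the Euler number gives $n$ nodal fibers. Secondly, the equations with two marked multiple roots, over distinct non-special values, form an irreducible variety. So the Galois group is doubly transitive. Thirdly, a general equation with a triple root over $t_1$ has a cuspidal fiber there, $n-2$ nodal fibers, and special fibers of the generic type. Since the variety of equations with one marked multiple root is smooth, this yields a transposition. Hence the Galois group is $\mathfrak S_n$.

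Fixing the local invariants costs only a solvable extension. It follows that the group $\Gamma_e$ of automorphisms of the scheme $S_0$ preserving $e$ induces at least $\mathfrak A_n$. Now $\Gamma_e/\Gamma$ acts on the rank $8$ unimodular lattice $e^\perp/e$ with abelian kernel, preserving a root system $A_1$ if $n=10$, and $2A_1$ if $n=8$. The stabilizers of these systems have orders $2^{11}\cdot3^4\cdot5\cdot7$ and $2^{12}\cdot3^2\cdot5$. Since $25$ divides $|\mathfrak A_{10}|$ and $7$ divides $|\mathfrak A_8|$, the normal subgroup $\Gamma$ still induces $\mathfrak A_n$.
\end{proof}

\section{Chains of nodal fibers}\label{s:chain}

We now select a nodal fiber for each summand in \eqref{eq:D}. We do not need to know whether $\Gamma$ acts independently on the different pencils.

\begin{Lemma}\label{lem:move}
There are distinct nodal fibers $N_i\in|2e_i|$ with the following property. Given $N_i$ and at most three others, some subgroup of $\Gamma$ moves $N_i$ through at least $7$ fibers, while fixing the others and all points where they meet each other or $r+s+E'$. If there is at most one other fiber, and it belongs to a different pencil, then $7$ can be replaced by $8$.
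\end{Lemma}

\begin{proof}
By Proposition \ref{prop:mon}, the commutator subgroup of $\Gamma$ acts on the nodal fibers of our pencils through a subdirect product of simple groups $\mathfrak A_n$. Such a group is a product of diagonal subgroups. All automorphisms of $\mathfrak A_n$ come from $\mathfrak S_n$, so the sets of fibers belonging to one diagonal factor can be identified equivariantly. Choose the $N_i$ to be distinct under these identifications. This is possible because $k\leq 10$ and a pencil with $n=8$ occurs at most twice.

The stabilizer of the given other fibers is then a perfect group which moves $N_i$ through an orbit of the asserted size. On $X_0$, lifts of any two of our curves meet in at most four points. So the action on the intersection points in question is solvable, and it becomes trivial on a term of the derived series.
\end{proof}

\begin{Lemma}\label{lem:Z}
The curve $Z=r+s+E'+N_1+\dots+N_k$ is nodal.
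\end{Lemma}

\begin{proof}
Let $Y$ be a component of $Z$ of geometric genus $\gamma$ with $h=Y.e_i>0$. The pencil $|2e_i|$ has degree $2h$ on $Y$, and each double fiber contributes at least $h$ to the ramification. This leaves at most $2h-2+2\gamma\leq 6$ further branch points. Allowing for a node of $Y$, at most $7$ simple fibers fail to meet $Y$ transversally in smooth points of both curves. By Lemma \ref{lem:move}, $N_i$ is not among them.

If three components passed through one point, one of them would be some $N_i$. We could move it while fixing the point, which is absurd.
\end{proof}

Identify the smooth locus of $N_i$ with $\C^*$. For three of its points, the relation $\xi^2=pp'$ means $2\xi\sim p+p'$, so it does not depend on the coordinate. We shall choose points
\[
p_0\in N_1\cap(r+s),\qquad p_i\in N_i\cap N_{i+1}\quad(0<i<k),\qquad p_k\in N_k.
\]
In the \emph{elliptic case} we require $p_k\in E'$. In the \emph{rational case} we require $p_k\in r+s$, subject to a parity condition: lifting $p_0$ to $r^+\cup s^+$ determines lifts of $N_1,p_1,\dots,N_k,p_k$ in turn, and the last one has to lie on $r^-\cup s^-$. In both cases the $p_i$ are distinct.

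\begin{Lemma}\label{lem:points}
In either case, the points can be chosen so that $\xi^2\neq p_{i-1}p_i$ whenever $m_i>1$ and $\xi$ is a point where $N_i$ meets the rest of $Z$.
\end{Lemma}

\begin{proof}
A lift of $N_k$ has invariant class, so it meets both $r^+\cup s^+$ and $r^-\cup s^-$. Fix $p_0$, and fix a point $p_k$ in the elliptic case. In the rational case fix two candidates for $p_k$, one of each kind. However we choose the other points, one candidate will satisfy the parity condition.

Suppose that $k=1$ and $m_1>1$. Then $e_1.E=1$ by Lemma \ref{lem:Kn}. By \eqref{eq:H}, $N_1$ is the double cover of the $x$-line defined by a generic quartic with a double root. The points in question lie over $x=0,\infty$. In a suitable coordinate they are $u^{\pm1},v^{\pm1}$ with $u,v$ algebraically independent, and the claim follows.

Let $k>1$ and assume $\xi^2=p_{i-1}p_i$. Suppose that some $N_j\neq N_i$ carries exactly one of the three points. Move it by Lemma \ref{lem:move}, keeping $N_i$ and the other two points fixed. The third point then takes at least $7$ values, although the relation allows at most two. The only remaining possibility is that $i\in\{1,k\}$ and $\xi$ lies on the adjacent fiber.

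Say $i=1$, and put $d=e_1.e_2\leq 2$. The fibration $\varphi$ attached to $e_2$ has degree $2d$ on a lift of $N_1$. Since $\xi$ and $p_1$ both lie on $N_2$, we have
\[
\varphi(\xi)=\pm\varphi(\xi^2/p_0).
\]
For each sign there are at most $6d$ solutions. We can move $N_2$ through at least $8$ fibers while fixing $N_1$ and $p_0$, and these fibers carry equally many solutions. So $N_2$ carries at most $d-1$ for each sign. This excludes at most $2(d-1)$ of the $4d$ choices for $p_1$. Each candidate for $p_k$ restricts $p_{k-1}$ in the same way. Since $6(d-1)<4d$, a choice remains even if $k=2$.
\end{proof}

We assemble a nodal curve $C_0$ as follows. For each $i$, take $m_i$ copies of the normalization of $N_i$, and glue the point $\infty$ of each copy to the point $0$ of the next. Join the last copy for $N_i$ to the first copy for $N_{i+1}$ at $p_i$. At $p_0$, attach to the very first copy the curve $T=r^+\cup s^+$, mapped to $r+s$ by $\pi$. At $p_k$, attach to the very last copy the curve $E'$ in the elliptic case, and a second copy of $T$ in the rational case.

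By Lemma \ref{lem:Z}, the resulting map
\[
f_0:C_0\to S_0
\]
is unramified. In the elliptic case $C_0$ has arithmetic genus $1$, and $f_{0*}C_0\sim 2D+K_{S_0}$. In the rational case it has arithmetic genus $0$, and $f_{0*}C_0\sim 2D$. Here the parity condition ensures that a lift of $f_0$ to $X_0$ has class $\pi^*D$.

\section{Winding around a nodal fiber}\label{s:tate}

Let $f_\tau:C_\tau\to S_\tau$ be a deformation of $f_0$, and let $\tau$ tend to $0$ through values for which $C_\tau$ is smooth. We have to see how the sheets over one fiber separate. An analysis with the same purpose, for a different degeneration, is central to \cite{Ch2}.

Fix $N=N_i$ with $m=m_i\geq2$, and write $p=p_{i-1}$, $p'=p_i$. The pencil deforms with the surface. We can thus identify a neighborhood of the nodal fiber in each $S_\tau$ with the Tate curve $U$ over a small disc with coordinate $q$. Let $W_0$ be the component of $f_0^{-1}(U)$ containing the $m$ sheets. Apart from them, it consists of two sections through $p$ and $p'$, which we may assume to be disjoint over the closed disc. It deforms to an annulus $W_\tau\subset C_\tau$.

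\begin{Proposition}\label{prop:tate}
For small $\tau$, the map $f_\tau$ takes $W_\tau$ birationally onto a nodal curve. The nodes can accumulate only at the node of $N$ and at the points $\xi$ with $\xi^2=pp'$.
\end{Proposition}

\begin{proof}
The annulus $W_\tau$ is a double cover of the disc, so there are no triple points. Both branch points tend to $0$. Hence there is a coordinate $w$ on $W_\tau$ with
\[
q=(w-a)(1-b/w),\qquad a,b\to0.
\]
The covering involution is $w\mapsto w'=ab/w$. We let the outer boundary correspond to the section through $p$.

The central fiber of the universal cover of $U$ is a chain of $(-2)$-curves $\Theta_j$, $j\in\mathbb Z$. The multiplicative coordinate $z$ has divisor $\sum j\Theta_j$, and the deck group is generated by $z\mapsto qz$. After inverting $z$ if necessary, $W_0$ lifts to the union of $\Theta_0,\dots,\Theta_{m-1}$ and two sections
\[
z=g_0(q),\qquad z=q^{m-1}g_1(q),\qquad\text{with } g_0(0)=p,\ g_1(0)=p'.
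\]
This divisor has intersection number $1$ with $\Theta_{-1}$ and $\Theta_m$, and $0$ with all other $\Theta_j$. The same holds for the lift of $W_\tau$. With a suitable labelling, $z$ thus has a simple pole at $a$, a zero of order $m$ at $b$, and no other zeros or poles. Its winding number along the outer boundary is zero, so
\[
z(w)=\frac{w}{w-a}\,(1-b/w)^m\exp\bigl(h_0(w)+h_1(w')\bigr),
\]
where $h_0,h_1$ are holomorphic on a disc and $h_1(0)=0$. Substitution gives
\[
z(w')=\lambda\,\frac{(w-a)^m}{w-b}\,\exp\bigl(h_0(w')+h_1(w)\bigr),\qquad \lambda=-b(-a)^{-m}.
\]
The differential of the exponent converges near both boundary circles. By Cauchy's formula, so do $dh_0$ and $dh_1$. Comparison with the two sections yields
\[
\exp h_0\to g_0,\qquad \exp h_1\to g_1/p',\qquad \lambda\to p'/p.
\]
In particular, $b/a\to0$. The points $a,b$ have distinct images in $U$, since $(zq)(a)\to0$ and $(zq^{-m})(b)\to\infty$.

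Now consider a sequence of double points $\{w,w'\}$, with $|w|\geq|w'|$. Then $w\to 0$ because the two sections are disjoint, and $|b/w|^2\leq|b/a|\to0$. We have $z(w)=q^jz(w')$ for some $j$. The lifts stay in a compact set, so we may assume $j$ to be constant. With $\nu=m+1+j$, the equation reads
\begin{equation}\label{eq:dp}
w^2=u\,(w-a)^\nu,
\end{equation}
where $u$ is holomorphic near the point in question and satisfies $u\to p'/p$ and $d\log u/d\log w\to0$ there.

Clearly $\nu\geq1$. By \eqref{eq:dp}, the ratio $w/(w-a)$ tends to $\infty$ if $\nu=1$ and to $0$ if $\nu\geq3$. If $\nu=2$, its square tends to $p'/p\neq1$. In each case the logarithmic derivative
\[
2-\nu\,\frac{w}{w-a}+o(1)
\]
of the quotient of the two sides of \eqref{eq:dp} is non-zero. So the two branches are transversal. Finally,
\[
z(w)^2=pp'\,q^{\nu-2}\,(1+o(1)).
\]
If the double points converge to a smooth point $\xi\in N$, this forces $\xi^2=pp'$.
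\end{proof}

\section{Nodal curves}

\begin{Proposition}\label{prop:main}
Let $S_\tau$ be a very general small deformation of $S_0$. Then $|2D|$ contains an irreducible nodal rational curve. Moreover, $|2D+K_{S_\tau}|$ contains an irreducible nodal curve of genus $1$ on whose normalization $K_{S_\tau}$ is non-trivial.
\end{Proposition}

\begin{proof}
We first deform $f_0$. Being unramified, it has normal bundle $\omega_{C_0}\otimes f_0^*\omega_{S_0}^{-1}$ (see \cite{BHT} for the deformation theory). In the elliptic case, $f_0^*\omega_{S_0}$ has degree zero on all components and is non-trivial on $E'$. So the normal bundle has no $H^1$, and $f_0$ deforms with $S_0$.

In the rational case, a lift to $X_0$ has normal bundle $\omega_{C_0}$, with $h^0=0$ and $h^1=1$. Its deformation space therefore embeds into $\Def(X_0)$ with codimension at most one. It lies in the smooth hypersurface where $\pi^*D$ stays algebraic, so it fills that hypersurface. Again $f_0$ deforms with $S_0$.

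Next, $C_\tau$ is smooth. Every node of $C_0$ cuts off a tree of rational curves with a lift of class
\[
r^+,\qquad s^+,\qquad\text{or}\qquad r^++s^++(\text{invariant class}).
\]
None of these is invariant, as one sees by pairing with $\epsilon_r$ and $\epsilon_s$. If the node persisted, the class would remain algebraic, contradicting \eqref{eq:vg}.

The map $f_\tau$ is an immersion, and it remains to study its multiple points. For each of the curves $Y=r+s,\,E',\,N_1,\dots,N_k$ in the image of $f_0$, take a small neighborhood in $C_0$ of the components over $Y$. Let $W(Y)\subset C_\tau$ be its deformation. We claim:
\begin{itemize}
\item[$(*)$] $f_\tau$ takes $W(Y)$ birationally onto a nodal curve, and the nodes stay away from the points where $Y$ meets the rest of $Z$.
\end{itemize}
This is clear if $Y$ is covered only once. For the other $N_i$ it follows from Proposition \ref{prop:tate} and Lemma \ref{lem:points}.

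There remains $Y=r+s$ in the rational case, where $W(Y)$ consists of two discs. They have lifts to $X_\tau$ which specialize to $T+\Delta$ and $T+\Delta'$. Here $\Delta,\Delta'$ are disjoint small discs, each meeting $T$ transversally in one point. Since
\[
(T+\Delta).(T+\Delta')=-2+1+1=0,
\]
the two lifts are disjoint. They meet their $\imath$-conjugates only near the two points of $T\cap\imath T$, and they do so transversally. This proves $(*)$.

Suppose now that triple points or tangencies occur for a sequence $\tau\to0$. By $(*)$, they must accumulate at a point where two of our curves $Y,Y'$ meet. Their preimages lie in $W(Y)\cup W(Y')$, and again by $(*)$, each of these two sets contains at most one of them. So there are exactly two preimages, and neither approaches a node of $C_0$. The two branches thus converge to branches of $Y$ and $Y'$. These are transversal by Lemma \ref{lem:Z}, a contradiction.
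\end{proof}

\subsection*{Proof of Theorem \ref{thm}}

An irreducible rational curve on $S$ is the birational image of a curve $R\subset X$. By \eqref{eq:vg} we have $R\sim\pi^*M$ for some $M$, so $\pi_*R\sim 2M$. This gives the necessity in (2), compare \cite{GK}. If $L$ is not numerically $2$-divisible, then (1) is the theorem of \cite{CDGK} quoted in the introduction.

We may thus assume that $L=2D$ or $L=2D+K_S$. The existence of a nodal curve of given genus in $|L|$ is a constructible condition. The family of marked surfaces is irreducible, and there are countably many $D$. It therefore suffices to work on the surfaces $S=S_\tau$ of Proposition \ref{prop:main}. Let $C\in|L|$ be the curve found there, and put $p_a=L^2/2+1$.

The system $|L|$ has dimension $p_a-1$. It is base point free because $L$ has degree at least $2$ on every half-fiber \cite[Thm.~4.4.1]{CD}. Each node of $C$ persists along a smooth hypersurface germ in $|L|$. The tangent hyperplanes of these germs intersect in
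\[
H^0\bigl(\tilde C,\omega_{\tilde C}\otimes\omega_S^{-1}\bigr)=0,
\]
where $\tilde C$ is the normalization.

For $L=2D+K_S$ there are $p_a-1$ nodes, so the hyperplanes are independent. Smoothing any $g-1$ nodes gives a curve of genus $g$.

For $L=2D$ there are $p_a$ nodes. The hyperplanes satisfy a single linear relation, which involves at least two of them. Hence we can smooth any set of $g\geq2$ nodes containing these two, while keeping exactly the others.

Finally, a lift $R\subset X$ of the rational curve $C$ has $D^2+1$ nodes. They can be smoothed independently on $X$, by the same argument, since $\dim|R|=D^2+1$. Smoothing one of them gives a curve of genus $1$. Its push-forward is a small deformation of $C$, hence irreducible and nodal.
\qed

\begin{Remark}
By constructibility, the existence statements for a fixed polarization hold on a dense Zariski open subset of the corresponding moduli space of polarized Enriques surfaces.
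\end{Remark}

\begin{Remark}
The proof produces components of the Severi varieties of the expected dimension $g-1$, called regular in \cite{CDGK}, for all $g\geq1$ in $|2D+K_S|$ and for all $g\geq2$ in $|2D|$. The curves of genus $1$ which we find in $|2D|$ split on the K3 cover and move in a one-dimensional family. We do not decide whether $|2D|$ also contains a rigid nodal curve of genus $1$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BP} W.~Barth, C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. \textbf{73} (1983).

\bibitem{BHT} F.~Bogomolov, B.~Hassett, Y.~Tschinkel, \emph{Constructing rational curves on K3 surfaces}, Duke Math. J. \textbf{157} (2011).

\bibitem{Ch1} X.~Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. \textbf{8} (1999).

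\bibitem{Ch2} X.~Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002).

\bibitem{CGL} X.~Chen, F.~Gounelas, C.~Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. \textbf{171} (2022).

\bibitem{CDGK} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \emph{Nonemptiness of Severi varieties on Enriques surfaces}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{CD} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem{GK} C.~Galati, A.~L.~Knutsen, \emph{Rational curves and Seshadri constants on Enriques surfaces}, arXiv:2212.08191.

\bibitem{Ha} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979).

\bibitem{Kn} A.~L.~Knutsen, \emph{On moduli spaces of polarized Enriques surfaces}, J. Math. Pures Appl. \textbf{144} (2020).

\bibitem{LL} J.~Li, C.~Liedtke, \emph{Rational curves on K3 surfaces}, Invent. Math. \textbf{188} (2012).

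\bibitem{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem{PS} R.~Pandharipande, J.~Schmitt, \emph{Zero cycles on the moduli space of curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem{Pe} S.~Pesatori, \emph{Singular rational curves on Enriques surfaces}, arXiv:2501.06157.

\end{thebibliography}

\end{document}
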